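\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,cite}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Sd}{Sd}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vc}{\vcentcolon=}
\newcommand{\ta}{\tilde a}
\newcommand{\tJ}[2]{\widetilde{J}^{\,(#1)}_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Heat trace on the standard Podle\'s sphere\\ by Poisson summation}
\author{Claude}
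\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the exact heat trace formula of Eckstein, Iochum and Sitarz for the standard Podle\'s sphere, for all $0<q<1$ and $t>0$. It consists of Poisson summation and the evaluation of one integral, and needs neither the spectral zeta-function nor a contour estimate. The residue formula and the exact spectral action follow from it.
\end{abstract}

\section{Introduction}

On a closed Riemannian manifold, the small-time expansion of a heat trace is in general only asymptotic. The standard Podle\'s sphere $S^2_q$ \cite{Podles}, with the equivariant Dirac operator $\DD$ of D\k{a}browski and Sitarz \cite{DS}, behaves differently. Its eigenvalues grow geometrically, which produces oscillations in $\log t$ \cite{NT}, and Eckstein, Iochum and Sitarz \cite[Theorem 4.4]{EIS} found an expansion of $\Tr e^{-t|\DD|}$ in Bessel functions which is an equality for every $t>0$. They deduced from it an exact spectral action. Their formulas have since been used for spectral dimensions \cite{ET} and for nonclassical Weyl laws \cite{PT}.

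The proof in \cite{EIS} follows the Mellin method of \cite{FGD}. The function $\zeta_\DD(s)=\Tr|\DD|^{-s}$ is continued to the whole plane, and a rectangular contour is expanded through a two-dimensional array of poles. Several pages of uniform Stirling estimates, with one inequality checked by computer, show that three sides of the rectangle contribute nothing in the limit. The residues are then found by computer algebra and reassembled into Bessel functions. This method was developed into a general theory in \cite{EZ,EI}, and we know of no proof of the formula by another route.

We show here that the formula is the Poisson dual of the series which defines the trace. The eigenvalues of $|\DD|$ are proportional to the values of $\sinh y$ along an arithmetic progression, and the Laplace transform of $e^{-2x\sinh y}$ is a Bessel term plus a series of simple fractions. Summed over the dual lattice, the Bessel term gives the logarithmic and oscillating parts, already in closed form, and the fractions give the remaining power series.

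Both ingredients are classical, and we include their proofs. Poisson summation was applied to the spectral action by Chamseddine and Connes \cite{CC}, for spectra lying in arithmetic progressions. Keating and Reade \cite{KR} applied it to gap series of the kind studied by Hardy \cite{Hardy}, which are close relatives of our sum. The Laplace transform is a series form of Schl\"afli's integral \cite[\S6.2]{Watson}, and we obtain it from Prym's decomposition of the $\Gamma$-function \cite{Prym}. Our contribution is the observation that these two facts give the whole theorem.

\medskip

Section \ref{sec:triple} fixes the notation. Section \ref{sec:heat} proves the heat trace formula, with two misprints of its original statement corrected (Remark \ref{rem:misprints}), and then derives the expansion in powers of $t$ and the residue formula. Section \ref{sec:action} treats the spectral action, and we end with a short comparison of the two approaches. Statements of \cite{EIS} are quoted from its arXiv version.

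\section{Spectral triple}\label{sec:triple}

Only the Dirac operator of the triple of \cite{DS} is needed. Write $\N=\{0,1,2,\dots\}$ and $\Z^*=\Z\setminus\{0\}$, and fix $0<q<1$ and $w\in\CC\setminus\{0\}$. Let $\HH_{1/2}$ have the orthonormal basis $|l,m\rangle$, where $l\in\frac12+\N$ and $m=-l,-l+1,\dots,l$. On $\HH_{1/2}\oplus\HH_{1/2}$ one sets
\[
\DD\vc\begin{pmatrix}0&\overline{w}D\\ wD&0\end{pmatrix},\qquad
D\,|l,m\rangle\vc[l+\tfrac12]\,|l,m\rangle,\qquad
[n]\vc\frac{q^{-n}-q^n}{q^{-1}-q}\,.
\]
We use the abbreviations
\[
\kappa\vc-\log q>0,\qquad u\vc\frac{|w|\,q}{1-q^2}\,,\qquad
\ta\vc\frac{2\pi a}{\log q}\quad(a\in\Z).
\]
The eigenvalues of $|\DD|$ are $|w|[n]=2u\sinh(n\kappa)$ for $n\geq1$, with multiplicity $4n$. Hence
\begin{equation}\label{trace}
\Tr e^{-t|\DD|}=4\sum_{n=1}^\infty n\,e^{-2x\sinh(n\kappa)},\qquad x\vc ut .
\end{equation}

\section{Heat kernel expansion}\label{sec:heat}

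We begin with the form of Poisson summation that fits \eqref{trace}.

\begin{lemma}\label{lem:poisson}
Let $\varphi\in C^2[0,\infty)$, and suppose that $\varphi,\varphi',\varphi''$ decay exponentially. Then
\begin{equation}\label{poisson}
\sum_{n=1}^\infty n\,\varphi(n\kappa)
=\frac1{\kappa^2}\sum_{a\in\Z}\int_0^\infty y\,\varphi(y)\,e^{-i\ta y}\,dy,
\end{equation}
and the series on the right converges absolutely.
\end{lemma}

\begin{proof}
Put $\Phi(y)\vc y\varphi(y)$ for $y\geq0$ and $\Phi(y)\vc0$ for $y<0$. The function $\sum_{n\in\Z}\Phi(y+n\kappa)$ is continuous and $\kappa$-periodic. Its Fourier coefficients are the integrals in \eqref{poisson} divided by $\kappa$. Since $\Phi(0)=0$, two integrations by parts show that they are $\OO(a^{-2})$. The function therefore equals its Fourier series everywhere, and we evaluate at $y=0$.
\end{proof}

The choice $\varphi(y)=e^{-ry}$ gives
\begin{equation}\label{fractions}
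\frac1{\kappa^2}\sum_{a\in\Z}\frac1{(r+i\ta)^2}=\frac{q^r}{(1-q^r)^2}
\end{equation}
for $r>0$. Both sides are even in $r$, so this holds for all real $r\neq0$.

For the choice $\varphi(y)=e^{-2x\sinh y}$ we need the Bessel function
\[
J_\nu(2x)\vc\sum_{k=0}^\infty\frac{(-1)^k\,x^{2k+\nu}}{k!\,\Gamma(\nu+k+1)}\,,\qquad x>0,
\]
which is entire in $\nu$. For an integer order $r$, the definition reads
\begin{equation}\label{Jr}
J_r(2x)=\sum_{\substack{j,k\in\N\\ k-j=r}}\frac{(-x)^j\,x^k}{j!\,k!}\,,
\quad\text{so that}\quad J_{-r}=(-1)^rJ_r
\quad\text{and}\quad\sum_{r\in\Z}|J_r(2x)|\leq e^{2x}.
\end{equation}

\begin{lemma}[Compare {\cite[\S6.2]{Watson}}]\label{lem:laplace}
For $x>0$ and $\nu\in\CC\setminus\Z$,
\begin{equation}\label{laplace}
\int_0^\infty e^{-2x\sinh y-\nu y}\,dy=\sum_{r\in\Z}\frac{J_r(2x)}{\nu+r}-B(\nu),
\qquad B(\nu)\vc\frac{\pi J_\nu(2x)}{\sin\pi\nu}\,.
\end{equation}
\end{lemma}

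\begin{proof}
For $\Re(s)<0$, the integral of $\exp(-xe^y-sy)$ over $\R$ is $x^s\,\Gamma(-s)$. We subtract the integral over $y<0$, computed termwise from the exponential series, and get Prym's decomposition
\[
\int_0^\infty \exp(-xe^y-sy)\,dy=x^s\,\Gamma(-s)+\sum_{j=0}^\infty\frac{(-x)^j}{j!\,(s-j)}\,.
\]
Both sides are holomorphic on $\CC\setminus\N$, so they agree there. Now set $s=\nu+k$, multiply by $x^k/k!$ and sum over $k\in\N$. On the left, the integrand at $s=\nu$ is multiplied by $\sum_k(xe^{-y})^k/k!=\exp(xe^{-y})\leq e^x$, and dominated convergence gives the integral in \eqref{laplace}. On the right, the double series converges absolutely and equals $\sum_rJ_r(2x)/(\nu+r)$ by \eqref{Jr}. Finally, the reflection formula $\Gamma(-\nu-k)\,\Gamma(\nu+k+1)=(-1)^{k+1}\pi/\sin\pi\nu$ gives
\begin{equation}\label{Bseries}
\sum_{k=0}^\infty\frac{\Gamma(-\nu-k)}{k!}\,x^{2k+\nu}=-B(\nu),
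\end{equation}
which is the remaining term.
\end{proof}

The result is stated in terms of the functions
$\tJ n\nu(2x)\vc\partial_\varepsilon^n\big[x^{-\varepsilon}J_{\nu+\varepsilon}(2x)\big]_{\varepsilon=0}$
introduced in \cite{EIS}. In other words, with the argument $2x$ omitted,
\begin{equation}\label{taylor}
J_{\nu+\varepsilon}=x^\varepsilon\big(J_\nu+\varepsilon\,\tJ1\nu+\tfrac12\varepsilon^2\,\tJ2\nu+\OO(\varepsilon^3)\big).
\end{equation}

\begin{theorem}[Eckstein--Iochum--Sitarz]\label{thm:heat}
For all $0<q<1$ and $t>0$,
\begin{equation}\label{heat}
\Tr e^{-t|\DD|}=\frac1{\log^2q}\Big[g(t)\log^2t+\sum_{a\in\Z}h_a(t)\,\log t+\sum_{a\in\Z}c_a(t)\Big]+\sum_{n=1}^\infty d_n\,t^{2n},
\end{equation}
and the three series converge absolutely. With all Bessel functions evaluated at $2ut$ and with $a\in\Z^*$, the coefficients are
\begin{align*}
g(t)&\vc2J_0,\\
h_0(t)&\vc4\log u\;J_0+4\tJ10,\\
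c_0(t)&\vc\big(2\log^2u+\tfrac23\pi^2-\tfrac13\log^2q\big)J_0+4\log u\;\tJ10+2\tJ20,\\
h_a(t)&\vc-\frac{4\pi i}{\sinh\pi\ta}\,J_{i\ta},\\
c_a(t)&\vc h_a(t)\log u-\frac{4\pi i}{\sinh\pi\ta}\,\tJ1{i\ta}+4\pi^2\,\frac{\coth\pi\ta}{\sinh\pi\ta}\,J_{i\ta},\\
d_n&\vc4\Big(\frac uq\Big)^{2n}\sum_{k=0,\,k\neq n}^{2n}\frac{(-1)^k}{k!\,(2n-k)!}\,\frac{q^{2k}}{(1-q^{2(k-n)})^2}\,.
\end{align*}
\end{theorem}

\begin{remark}\label{rem:misprints}
\emph{About two misprints:}\\
The statement of \cite[Theorem 4.4]{EIS} omits the factor $2$ in front of $\tJ20$ in $c_0$ and the term $h_a(t)\log u$ in $c_a$. Neither can be left out. The function $\tJ20(2ut)$ tends to $\gamma^2-\pi^2/6\neq0$ as $t\to0$, where $\gamma$ is Euler's constant, and the second term reflects the fact that \eqref{trace} depends on $u$ and $t$ only through $ut$. Both are present in the residues listed in the proof in \cite{EIS}, which we recover in Corollary \ref{cor:powers}. So Theorem \ref{thm:heat} is the formula actually computed there.
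\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Let $x=ut$. The function $R(\nu)\vc B(\nu)-J_0/\nu$ is holomorphic for $|\Re(\nu)|<1$. Differentiating \eqref{laplace}, where the convergence is locally uniform, we get
\[
\int_0^\infty y\,e^{-2x\sinh y-\nu y}\,dy=R'(\nu)+\sum_{r\in\Z^*}\frac{J_r}{(r+\nu)^2}
\]
in this strip, including $\nu=0$ by continuity. We sum this over $\nu=i\ta$. The double series in $a$ and $r$ converges absolutely, by \eqref{Jr} and $|r+i\ta|^2\geq1+\ta^2$. Thus \eqref{trace}, \eqref{poisson} and \eqref{fractions} show that $\sum_a|R'(i\ta)|<\infty$ and
\begin{equation}\label{compact}
\Tr e^{-t|\DD|}=\frac4{\kappa^2}\sum_{a\in\Z}R'(i\ta)+4\sum_{r\in\Z^*}\frac{q^r}{(1-q^r)^2}\,J_r\,.
\end{equation}
This is \eqref{heat}, as we now check by writing out its terms.

\emph{The terms $a\neq0$.} Since $\partial_\nu J_\nu=J_\nu\log x+\tJ1\nu$ and $\sin(i\pi\ta)=i\sinh\pi\ta$,
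\[
4B'(i\ta)=-\frac{4\pi i}{\sinh\pi\ta}\big(J_{i\ta}\log x+\tJ1{i\ta}\big)+4\pi^2\,\frac{\cosh\pi\ta}{\sinh^2\pi\ta}\,J_{i\ta}
=h_a(t)\log t+c_a(t).
\]
The differences $4R'(i\ta)-4B'(i\ta)=-4J_0/\ta^2$ add up to $-\frac13\kappa^2J_0$, because $\sum_{a\neq0}a^{-2}=\pi^2/3$.

\emph{The term $a=0$.} The number $R'(0)$ is the coefficient of $\nu$ in the Laurent series of $B$ at $0$. From \eqref{taylor} and $\pi/\sin\pi\nu=\nu^{-1}+\frac16\pi^2\nu+\OO(\nu^3)$ we find
\[
4R'(0)=2J_0\log^2x+4\tJ10\log x+2\tJ20+\tfrac23\pi^2J_0 .
\]
Adding $-\frac13\kappa^2J_0$ and writing $\log x=\log t+\log u$ gives $g(t)\log^2t+h_0(t)\log t+c_0(t)$.

\emph{The sum over $r$.} For odd $r$, the terms $r$ and $-r$ cancel. For even $r$ we insert \eqref{Jr} and put $j+k=2n$, so that $r=2(k-n)$ and $(-1)^j=(-1)^k$. The result is $\sum_{n\geq1}d_nt^{2n}$. The weights $q^r(1-q^r)^{-2}$ are largest at $r=\pm2$. This bound justifies the rearrangement and gives
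\begin{equation}\label{dbound}
|d_n|\leq\frac{4q^2}{(1-q^2)^2}\,\frac{(2u)^{2n}}{(2n)!}\,.
\end{equation}

It remains to split the absolutely convergent series $\sum_{a\neq0}(h_a\log t+c_a)$ in two. We have $|\Gamma(k+1+i\ta)|\geq k!\,|\Gamma(1+i\ta)|$, and $|\Gamma(1+i\ta)|^2=\pi\ta/\sinh\pi\ta$ by the reflection formula. The series defining $J_{i\ta}$ then yields $|h_a(t)|\leq4\pi e^{2x}(\pi\ta\sinh\pi\ta)^{-1/2}$. So $\sum_ah_a$ converges absolutely, and hence so does $\sum_ac_a$.
\end{proof}

\subsection{\texorpdfstring{About the expansion in powers of $t$}{About the expansion in powers of t}}

For the spectral action it is useful to expand the Bessel functions. The exponents that appear form the set
\[
\Sd_1\vc\{-2m-i\ta\;:\;m\in\N,\ a\in\Z\}=-2\N+\tfrac{2\pi i}{\log q}\,\Z .
\]
Let $\psi\vc\Gamma'/\Gamma$ and $d_0\vc0$. For $\alpha=-2m$ we put
\begin{gather*}
A_{\alpha,2}\vc\frac{2(-1)^mu^{2m}}{\kappa^2\,(m!)^2}\,,\qquad
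A_{\alpha,1}\vc2A_{\alpha,2}\big(\log u-\psi(m+1)\big),\\
A_{\alpha,0}\vc A_{\alpha,2}\Big[\big(\log u-\psi(m+1)\big)^2-\psi'(m+1)+\frac{\pi^2}3-\frac{\kappa^2}6\Big]+d_m ,
\end{gather*}
and for $\alpha=-2m-i\ta$ with $a\neq0$ we put
\[
A_{\alpha,2}\vc0,\qquad
A_{\alpha,1}\vc-\frac{4u^{-\alpha}\,\Gamma(-m-i\ta)}{\kappa^2\,m!}\,,\qquad
A_{\alpha,0}\vc A_{\alpha,1}\big(\log u-\psi(-m-i\ta)\big).
\]
These are the explicit values of the coefficients $a_{\alpha,p}$ in \cite[Theorem 5.2]{EIS}. Below, $C$ denotes constants that depend only on $q$ and $u$.

\begin{corollary}\label{cor:powers}
For all $t>0$,
\begin{equation}\label{powers}
\Tr e^{-t|\DD|}=\sum_{\alpha\in\Sd_1}\sum_{p=0}^2A_{\alpha,p}\,t^{-\alpha}\log^pt,
\qquad\text{and}\qquad
|A_{-2m-i\ta,\,p}|\leq C\,e^{-|\ta|}\,\frac{(2u)^{2m}}{(2m)!}\,.
\end{equation}
In particular, the moduli of the terms have sum at most $C(1+\log^2t)\,e^{2ut}$.
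\end{corollary}

\begin{proof}
The series \eqref{Bseries} converges locally uniformly on $\CC\setminus\Z$, so derivatives and Laurent coefficients of $B$ can be computed termwise. For $a\neq0$, this turns $4\kappa^{-2}B'(i\ta)$ into the terms of \eqref{powers} with $\alpha\in-2\N-i\ta$. At $\nu=0$, the coefficient of $\nu$ in the $m$-th term of $B$ is
\[
\frac{(-1)^mx^{2m}}{2\,(m!)^2}\Big[\big(\log x-\psi(m+1)\big)^2-\psi'(m+1)+\frac{\pi^2}3\Big].
\]
So the rest of \eqref{compact}, namely $4\kappa^{-2}R'(0)-\frac13J_0+\sum_md_mt^{2m}$, gives the terms with $\alpha\in-2\N$.

For the bound, let $H_m\vc\sum_{j=1}^m1/j$. We have $\psi(m+1)=H_m-\gamma$ and $0<\psi'(m+1)\leq\pi^2/6$. For $a\neq0$, the recurrences of $\Gamma$ and $\psi$ give
\[
|\Gamma(-m-i\ta)|\leq\frac{|\Gamma(-i\ta)|}{m!}=\frac1{m!}\Big(\frac\pi{\ta\sinh\pi\ta}\Big)^{1/2},\qquad
|\psi(-m-i\ta)|\leq|\psi(-i\ta)|+H_m ,
\]
and $|\psi(-i\ta)|\leq C|\ta|$ because $\psi(z)=-\gamma-\frac1z+\sum_{n\geq1}\frac z{n(n+z)}$. Apart from the summand $d_m$, which is covered by \eqref{dbound}, each coefficient therefore has modulus at most $Ce^{-|\ta|}(1+H_m)^2u^{2m}/(m!)^2$. We conclude with $\binom{2m}m\leq4^m/\sqrt{m+1}$ and $(1+H_m)^2\leq C\sqrt{m+1}$.
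\end{proof}

\subsection{About the zeta-function}

The residue formula \cite[Proposition 4.3]{EIS}, which is the hard step of the original proof, is now a consequence.

\begin{corollary}\label{cor:zeta}
The function $\Gamma(s)\zeta_\DD(s)$ extends meromorphically to $\CC$, its set of poles is $\Sd_1$, and for all $t>0$
\[
\Tr e^{-t|\DD|}=\sum_{\alpha\in\Sd_1}\,\Res_{s=\alpha}\,t^{-s}\,\Gamma(s)\,\zeta_\DD(s).
\]
\end{corollary}

\begin{proof}
For $\Re(s)>0$, termwise integration of \eqref{trace} gives $\Gamma(s)\zeta_\DD(s)=\int_0^\infty t^{s-1}\Tr e^{-t|\DD|}\,dt$. The integral over $[1,\infty)$ is an entire function $E(s)$, since the trace decays exponentially. On $(0,1)$ we integrate \eqref{powers} termwise and obtain
\[
\Gamma(s)\,\zeta_\DD(s)=E(s)+\sum_{\alpha\in\Sd_1}\sum_{p=0}^2\frac{(-1)^p\,p!\,A_{\alpha,p}}{(s-\alpha)^{p+1}}\,.
\]
As $\sum|A_{\alpha,p}|<\infty$, this series converges locally uniformly off $\Sd_1$. For each $\alpha$, either $A_{\alpha,2}$ or $A_{\alpha,1}$ is non-zero, so $\alpha$ is a pole. The residue of $t^{-s}\Gamma(s)\zeta_\DD(s)$ at $\alpha$ is $\sum_pA_{\alpha,p}t^{-\alpha}\log^pt$, and \eqref{powers} gives the claim.
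\end{proof}

The proof also shows that $A_{\alpha,p}=\frac{(-1)^p}{p!}\Res_{s=\alpha}(s-\alpha)^p\,\Gamma(s)\zeta_\DD(s)$. The prefactor is printed as $p!$ in \cite[Theorem 5.2]{EIS}, but the explicit values given there are not affected.

\section{Spectral action}\label{sec:action}

As in \cite{EIS}, we pass to the spectral action by writing the cut-off function as a Laplace transform.

\begin{theorem}\label{thm:action}
Let $\Lambda>0$ and $f(\lambda)=\int_0^\infty e^{-s\lambda}\,d\phi(s)$, where $\phi$ is a non-negative Borel measure on $(0,\infty)$ such that
\begin{equation}\label{condition}
\int_0^\infty(1+\log^2s)\,e^{2us/\Lambda}\,d\phi(s)<\infty .
\end{equation}
Put $f_{\alpha,k}\vc\int_0^\infty s^{-\alpha}\log^ks\,d\phi(s)$. Then $f(|\DD|/\Lambda)$ is trace-class and, with absolute convergence,
\begin{equation}\label{action}
\Tr f(|\DD|/\Lambda)=\sum_{\alpha\in\Sd_1}\sum_{p=0}^2A_{\alpha,p}\sum_{k=0}^p(-1)^{p-k}\binom pk f_{\alpha,k}\,(\log\Lambda)^{p-k}\,\Lambda^\alpha .
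\end{equation}
\end{theorem}

\begin{proof}
By positivity, $\Tr f(|\DD|/\Lambda)=\int_0^\infty\Tr e^{-s|\DD|/\Lambda}\,d\phi(s)$. Insert \eqref{powers} with $t=s/\Lambda$ and expand $(\log s-\log\Lambda)^p$. The moduli of the resulting terms have sum at most $C(1+\log^2\Lambda+\log^2s)\,e^{2us/\Lambda}$. This is integrable by \eqref{condition}, so the trace is finite and we may integrate termwise.
\end{proof}

\begin{remark}
\emph{About the class of cut-off functions:}\\
In \cite[Theorem 5.2]{EIS} it is assumed that $\int e^{st}\,d\phi(s)<\infty$ for all $t\geq0$. For such a measure, \eqref{condition} holds for every $\Lambda$ as soon as $\int_0^1\log^2s\,d\phi(s)<\infty$. This last condition is used tacitly in \cite{EIS}, and without it the coefficient $f_{0,2}$ is infinite. Theorem \ref{thm:action} therefore covers every measure of that class for which \eqref{action} has a meaning.

The examples $f(\lambda)=\lambda^ne^{-b\lambda}$, $b>0$, also given there, come from derivatives of a point mass. They are obtained by differentiating \eqref{powers} termwise in $t$, which the bound on the coefficients permits. Condition \eqref{condition} admits further functions as well, such as $f(\lambda)=(\lambda+b)^{-r}$ with $b,r>0$. Here $d\phi(s)=\Gamma(r)^{-1}s^{r-1}e^{-bs}\,ds$, so \eqref{action} holds for all $\Lambda>2u/b$.
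\end{remark}

\section{Conclusions}

The exact heat trace of the standard Podle\'s sphere is the identity \eqref{compact}, and each of its parts has a simple origin:
\begin{itemize}
\item The terms $g$, $h_0$ and $c_0$ come from the behaviour of $\pi J_\nu/\sin\pi\nu$ at its pole $\nu=0$.
\item The oscillating terms are the derivatives of the same function at the non-zero frequencies $i\ta$.
\item The series $\sum_nd_nt^{2n}$ comes from the simple fractions in \eqref{laplace}, and has the closed form $2\sum_{r\geq1}J_{2r}(2ut)/\sinh^2(r\log q)$.
\end{itemize}
In the Mellin approach, exactness requires a proof that a contour integral tends to zero. Here every step is an identity between absolutely convergent series, so no such remainder arises, and the poles of $\Gamma\zeta_\DD$ are read off at the end.

\end{document}
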